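\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}
\def\PP{\mathbf{P}}\def\CC{\mathbf{C}}\def\Sch{\mathbf{S}}

\begin{document}

\title[The Iliev--Manivel fourfolds]{The Iliev--Manivel fourfolds \\
from a matrix of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of machine computation, of the theorems of Iliev
and Manivel attaching hyperk\"ahler fourfolds to the Lie algebras of types
$D_4$ and $F_4$. In type $F_4$, their space of Legendrian cycles and the
blow-up of a Debarre--Voisin fourfold at nine points parametrize the two
factors of the same matrix of rank one. The number nine counts the
derangements of four letters. In both types the hyperk\"ahler property comes
from one inequality between weights.
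\end{abstract}

\maketitle

\section{Introduction}

Explicit projective models of hyperk\"ahler manifolds are scarce, and it
usually takes real work to check that a candidate is one. Two well known
examples are the variety of lines of a cubic fourfold \cite{bd} and the
Debarre--Voisin fourfold $Y\subset G(6,10)$, on whose points a general 3-form
vanishes \cite{dv}. Iliev and Manivel \cite{im} interpreted them as the terms
$G_2$ and $E_6$ of a series related to the Tits--Freudenthal magic square,
and they worked out two more terms. For $D_4$ they found a hyperk\"ahler
fourfold in $G(2,4)^3$. Their main theorem concerns $F_4$: a certain fourfold
$P_H$, parametrizing cycles in a hyperplane section of $IG(3,9)$, contains nine
copies of $\PP^3$ whose contraction is hyperk\"ahler and isomorphic to $Y$.

In this paper we prove both results again, more simply. The argument of
\cite{im} for $F_4$ locates the nine divisors by means of normal forms, counts
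them by computer, and contracts them after computing their normal bundles.
It then compares the result with $Y$ through a birational map, and quotes
\cite{dv}. We observe instead that $P_H$ and a blow-up of $Y$ both lie over
$G(6,9)$, where they are defined by one $3\times 6$ matrix $M$. The first
records a line containing the rows of $M$, and the second a line containing
its columns. So they are isomorphic, and the smoothness of $P_H$, its nine
divisors and their contraction all follow at once.

No statement of \cite{im} or \cite{dv} is assumed. In particular we include a
half-page proof that $Y$ is hyperk\"ahler. Apart from textbook algebraic
geometry, we rely only on Bott's theorem and the Beauville--Bogomolov
decomposition. The table compares the ingredients.

\medskip
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
 & In \cite{dv,im} & Here \\ \hline
$Y$ is hyperk\"ahler & Hodge theory, or plethysm & one inequality \\
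The number nine & Schubert calculus in Sage & derangements \\
$P_H$ contracts to $Y$ & normal forms, canonical classes & one matrix \\ \hline
\end{tabular}
\end{center}

\medskip\noindent {\it Structure of the paper}.

Section 2 recalls the tools and shows that $Y$ is hyperk\"ahler.

Section 3, which is not needed afterwards, deals with type $D_4$.

Section 4 sets up the cycle space of type $F_4$.

Section 5 counts the nine points and proves the main theorem.

\medskip\noindent {\it Earlier work}.
The theorems and all the varieties involved come from \cite{im} and
\cite{dv}. So does the 3-form in ten variables used in Section 5; the
comparison with $Y$ is attributed in \cite{im} to a suggestion of Kuznetsov.
The way we resolve the projection between Grassmannians is standard, see
\cite[\S 3.1]{bfm}.

It is pointed out in \cite[Remark 2.6]{dv} that it suffices to check
$\chi(\cO_Y)=3$, for instance with Macaulay. The same remark reports, without
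details, that Manivel and Han obtained $h^2(\cO_Y)=1$ from the Koszul complex,
Bott's theorem and properties of the summands of $\wedge^p(\wedge^3\CC^6)$.
We follow that route. Playing Bott's condition against partial sums of a
partition is an idea used by Debarre and Manivel \cite{dm}. What we add is an
inequality that is forced to be an equality, so that no exterior power has to
be decomposed.

Our count of the nine points uses Kuznetsov's description of the common
Lagrangians of two skew forms \cite[Theorem 3.1]{ku}, whose proof we recall. It
ends with an intersection number familiar from the theory of Nash equilibria
\cite{mm}.

\section{Koszul complexes and symplectic manifolds}

We work over $\CC$, and projective bundles parametrize lines. Hyperk\"ahler
means irreducible holomorphic symplectic. Two elementary facts about a vector
bundle $\cE$ on a smooth variety will be used repeatedly. If $\cE$ is
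generated by a space of sections, a general one vanishes transversally,
possibly nowhere (Bertini). If a section $s$ vanishes transversally, the
blow-up of its zero locus is the subscheme of $\PP(\cE)$ of lines containing
$s$, and the exceptional divisor is defined by $s=0$.

We need the following case of Bott's theorem \cite[Corollary 4.1.9]{we}. Let
$U$ be the tautological subbundle on $G(k,k+r)$ and let
$\lambda=(\lambda_1,\ldots,\lambda_k)$ be a partition. The Schur power
$\Sch_\lambda U$ is acyclic unless, for some $i$ with $0\le i\le k$,
\begin{equation}\label{bott}
\lambda_j\ge r+i \ \text{ for } j\le i, \qquad
\lambda_j\le i \ \text{ for } j>i.
\end{equation}
In that case its cohomology lies in degree $ri$. It is the irreducible
$GL_{k+r}$-module of highest weight
$(\lambda_1-r,\ldots,\lambda_i-r,i,\ldots,i,\lambda_{i+1},\ldots,\lambda_k)$,
with $i$ repeated $r$ times. In particular it has dimension one when all the
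inequalities in \eqref{bott} are equalities.

\begin{lemm}\label{crit}
Let $G$ be a projective manifold and $\cE$ a globally generated bundle of rank
$\dim G-4$ with anticanonical determinant. Suppose that
$\bigoplus_{q-p=n}H^q(G,\wedge^p\cE^*)$ has dimension one for $n=0,2,4$ and
vanishes for all other $n$. Then the zero locus $Z$ of a general section of
$\cE$ is a hyperk\"ahler fourfold.
\end{lemm}

\proof The Koszul complex gives a spectral sequence
$H^q(G,\wedge^p\cE^*)\Rightarrow H^{q-p}(\cO_Z)$, which degenerates for reasons
of parity. So $Z$ is nonempty and connected, and $\chi(\cO_Z)=3$. It is a
smooth fourfold with trivial canonical bundle, by Bertini and adjunction.

By the decomposition theorem \cite{be}, some \'etale cover of $Z$, of degree
$d$, is a product of tori, of hyperk\"ahler manifolds, and of Calabi--Yau
manifolds of dimension $m\ge 3$ with $h^{0,j}=0$ for $0<j<m$. This cover has a
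torus factor, or is a Calabi--Yau fourfold, a hyperk\"ahler fourfold, or a
product of two K3 surfaces. Its holomorphic Euler characteristic $3d$ is
accordingly $0$, $2$, $3$ or $4$. Hence $d=1$ and $Z$ is hyperk\"ahler. \qed

\begin{prop}[Debarre--Voisin]\label{DV}
For a general 3-form $\sigma$ on $V_{10}=\CC^{10}$, the scheme
$Y\subset G(6,V_{10})$ of subspaces on which $\sigma$ vanishes is a
hyperk\"ahler fourfold.
\end{prop}

\proof We apply Lemma \ref{crit} to $\cE=\wedge^3U^*$, which has rank $20$ and
determinant $\cO(10)$. The module $\wedge^p(\wedge^3\CC^6)$ has a basis of
weight vectors indexed by the sets $\Sigma$ of $p$ triples in
$\{1,\ldots,6\}$. The $j$-th coordinate of the weight of $\Sigma$ is the number
of its triples that contain $j$.

Let $\Sch_\lambda U$ be a summand of $\wedge^p\cE^*$ satisfying \eqref{bott}
for some $i$, with $r=4$, and let $\Sigma$ have weight $\lambda$. Define the
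\emph{score} of a triple as the number of its elements $\le i$ minus the number
of its elements $>i$. It is never zero. The total score of $\Sigma$ is
$$\sum_{j\le i}\lambda_j-\sum_{j>i}\lambda_j\ \ge\ i(i+4)-(6-i)i\ =\ 2i(i-1).$$
On the other hand, the sum of all the positive scores is
$$3\binom{i}{3}+(6-i)\binom{i}{2}\ =\ 2i(i-1).$$
Therefore $\Sigma$ is the set of all triples of positive score, and
\eqref{bott} consists of equalities. If $i<6$, the element $6$ lies in
$\binom{i}{2}$ of these triples, so $\binom{i}{2}=\lambda_6=i$. This leaves
$i=0,3,6$, for which $p=0,10,20$ and
$$\lambda=(0,0,0,0,0,0),\quad (7,7,7,3,3,3),\quad (10,10,10,10,10,10).$$

Each of these summands occurs exactly once. Indeed $\Sigma$ is determined by
$\lambda$, and it gives a highest weight vector because lowering an element of
a triple cannot lower its score. We get one-dimensional cohomology for
$(p,q)=(0,0),(10,12),(20,24)$, and nothing else. \qed

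\section{Three quadrics and the Hilbert square}

In type $D_4$ one starts from vector spaces $V_1,V_2,V_3$ of dimension four and
a general $h\in V_1^*\otimes V_2^*\otimes V_3^*$. Let $T_j$ be the tautological
bundle on $G(2,V_j)$. In this section $P_H$ is the zero locus of $h$, seen as a
section of $\cE=T_1^*\otimes T_2^*\otimes T_3^*$ on
$G(2,V_1)\times G(2,V_2)\times G(2,V_3)$. The next two statements are Theorem 1
and Proposition 1 of \cite{im}.

\begin{theo}
The zero locus $P_H$ is a hyperk\"ahler fourfold.
\end{theo}

\proof The bundle $\cE$ has rank $8$ and determinant $\cO(4,4,4)$, so we may
use Lemma \ref{crit} again. The cases $p=0$ and $p=8$ contribute one dimension
each, for $q=0$ and $q=12$.

Let $0<p<8$. If a summand
$\Sch_{\lambda^1}T_1\otimes\Sch_{\lambda^2}T_2\otimes\Sch_{\lambda^3}T_3$ of
$\wedge^p\cE^*$ has cohomology, then by the K\"unneth formula each $\lambda^j$
satisfies \eqref{bott} with $k=r=2$. As $\lambda^j$ has size $p$, we must have
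$i=1$, that is $\lambda^j_1\ge 3$ and $\lambda^j_2\le 1$.

Weight vectors are now indexed by sets $\Sigma$ of $p$ words in $\{1,2\}^3$.
Score a word by its number of $1$'s minus its number of $2$'s. A set $\Sigma$ of
weight $(\lambda^1,\lambda^2,\lambda^3)$ has total score
$\sum_j(\lambda^j_1-\lambda^j_2)\ge 6$, while the positive scores add up to
$3+1+1+1=6$. So $\Sigma=\{111,112,121,211\}$ and each $\lambda^j$ is $(3,1)$.
This set does give a highest weight vector, and it contributes one dimension for
$(p,q)=(4,6)$. \qed

\medskip
Let $S\subset\PP(V_1)\times\PP(V_2)$ be the K3 surface cut out by $h$, seen as
four forms of bidegree $(1,1)$. Its fibers over $\PP(V_1)$ are the projectivized
kernels of a family of $4\times 4$ matrices. Corank two occurs in codimension
four, hence nowhere. So $S$ embeds in $\PP(V_1)$ as a determinantal quartic, and
likewise in $\PP(V_2)$.

\begin{prop}
There is an isomorphism $Hilb^2(S)\simeq P_H$.
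\end{prop}

\proof We use the map of \cite{im}, which turns out to be defined everywhere.
The two projections of $z\in Hilb^2(S)$ span lines $\PP(T_1)$ and $\PP(T_2)$.
Their product is a quadric $Q\subset\PP(T_1\otimes T_2)$. As $z$ lies in no
ruling of $Q$, the line $\langle z\rangle$ meets $Q$ exactly along $z$.

The map $V_3\to T_1^*\otimes T_2^*$ given by $h$ takes values in the
two-dimensional space of equations of $\langle z\rangle$. It is onto that space,
since rank $\le 1$ has codimension $9$ and $G(2,V_1)\times G(2,V_2)$ has
dimension $8$. Its kernel $T_3$ thus has dimension two, and
$z\mapsto (T_1,T_2,T_3)$ is a morphism to $P_H$. It is injective because
$z=S\cap Q$. An injective morphism between connected projective manifolds of the
same dimension is an isomorphism. \qed

\section{The odd symplectic Grassmannian and its cycle space}

We turn to type $F_4$. Let $\omega$ be a 2-form of rank $8$ on $V_9=\CC^9$, with
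kernel $K$, and let $X=IG_\omega(3,9)$ be the variety of its isotropic 3-spaces.
Denote by $T$ the tautological bundle on $G=G(6,V_9)$, and also a point of $G$.
The restriction $\omega_T$ of $\omega$ to $T$ is never zero, since isotropic
subspaces have dimension at most five. Let $O\subset G$ be the locus where it
has rank two.

The cycle space $P$ of \cite{im} is the blow-up of $G$ along $O$, with
exceptional divisor $E$. It carries a subbundle $F\subset\wedge^3T$ of rank
$14$, whose annihilator $F^\perp\subset\wedge^3T^*$ equals $\omega_T\wedge T^*$
outside $E$. There is at most one such subbundle, so it is enough to construct
it locally over $G$. We do this now.

Near any point of $G$, choose sections $e_1,e_2$ of $T$ with
$\omega(e_1,e_2)=1$, and let $N\subset T$ be their orthogonal. The splitting
$T=\langle e_1,e_2\rangle\oplus N$ gives $T^*=A\oplus B$, with $A$ of rank two
and $B=N^*$ of rank four, and
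$$\omega_T=\alpha+\mu,\qquad \alpha \text{ a generator of } \wedge^2A,
\qquad \mu\in\wedge^2B.$$
The locus $O$ is where $\mu$ vanishes.

\begin{lemm}\label{transverse}
The section $\mu$ vanishes transversally. In particular $O$ is smooth of
dimension $12$.
\end{lemm}

\proof At a zero of $\mu$, the space $N$ is the kernel of $\omega_T$. The
derivative of $\mu$ along the tangent vector
$\xi\otimes v\in T^*\otimes V_9/T$ is then $(\xi\wedge\omega(v,\cdot))|_N$. The
forms $\omega(v,\cdot)|_N$ fill the annihilator $I\subset N^*$ of $K\cap N$,
which has codimension at most one. Hence the image $N^*\wedge I$ of the
derivative is all of $\wedge^2N^*$. \qed

\medskip
Locally over $G$ we therefore have
$$P=\{(T,[\eta])\in\PP(\wedge^2B) : \mu\in\CC\eta\},\qquad E=\{\mu=0\}.$$
Now $\wedge^3T^*=(\alpha\wedge B)\oplus(A\otimes\wedge^2B)\oplus\wedge^3B$.
Since $\mu\wedge B\subset\wedge^3B$, we also have
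\begin{equation}\label{split}
\wedge^3T^*=(\omega_T\wedge B)\oplus(A\otimes\wedge^2B)\oplus\wedge^3B.
\end{equation}
In this decomposition $\omega_T\wedge T^*=(\omega_T\wedge B)\oplus(A\otimes\mu)$.
So the required subbundle is
\begin{equation}\label{F}
F^\perp=(\omega_T\wedge B)\oplus(A\otimes\eta).
\end{equation}

A 3-form $\Omega$ on $V_9$ defines a hyperplane section $X\cap H$, and a section
of $F^*=\wedge^3T^*/F^\perp$. As in \cite{im}, we denote by $P_H\subset P$ the
zero scheme of this section.

\medskip\noindent {\it Comment}.
The points of $P_H$ are exactly the $z\in P$ whose cycle $X\cap\PP(F_z)$ lies in
$H$. Indeed, the decomposable vectors of $F_z$ are isotropic, because
$F^\perp\supset\omega_T\wedge T^*$, and they span $F_z$. If $\omega_T$ has rank
six, this is because $F_z$ is an irreducible $Sp_6$-module. Otherwise write
$T=C\oplus C'$, with $C=\ker\omega_T$ in rank four and $C'=N$ in rank two. Then
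$F_z$ is the sum of $\wedge^2C\otimes C'$ or $\wedge^3C'$ respectively, and of
$C\otimes\Lambda$ for a hyperplane $\Lambda\subset\wedge^2C'$. As $\dim C'=4$,
all these spaces are spanned by decomposable vectors.

\section{The nine points and their blow-up}

Forms of rank $8$ make up a dense $GL(V_9)$-orbit. Taking $\Omega$ general for a
given $\omega$ is thus the same as taking the pair $(\omega,\Omega)$ general,
which we do from now on.

\begin{lemm}\label{nine}
The scheme of those $R\in G(5,V_9)$ on which both $\omega$ and $\Omega$ vanish
consists of nine reduced points $R_1,\ldots,R_9$.
\end{lemm}

\proof It is the zero scheme of a general section of a globally generated bundle
of rank $10+10$ on a variety of dimension $20$. So it is finite and reduced, and
we only have to count its points.

Write $V_9=K\oplus V_8$ and $\Omega=\kappa\wedge\omega'+\Omega'$, where $\kappa$
is an equation of $V_8$ and $\omega',\Omega'$ are general forms on $V_8$. The
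5-spaces isotropic for $\omega$ are the $K\oplus L$ with $L\subset V_8$
Lagrangian. The form $\Omega$ vanishes on $K\oplus L$ if and only if $\omega'$
and $\Omega'$ vanish on $L$.

Define $J\in\mathrm{End}(V_8)$ by $\omega'(x,x')=\omega(Jx,x')$. The Pfaffian of
$\omega'-t\omega$ has four distinct roots. The corresponding eigenspaces
$C_1,\ldots,C_4$ of $J$ have even dimension and are mutually orthogonal, so they
are symplectic planes with direct sum $V_8$. The form $\omega'$ vanishes on a
Lagrangian $L$ if and only if $JL\subset L$, that is, if and only if $L$ is the
sum of one line in each $C_i$. Such $L$ are parametrized by
$\prod_i\PP(C_i)=(\PP^1)^4$.

The vanishing of $\Omega'$ on $L$ amounts to four equations on $(\PP^1)^4$. The
$i$-th one is the component of $\Omega'$ in $\bigotimes_{j\ne i}C_j^*$, and these
four components are general and independent. If $h_1,\ldots,h_4$ are the
hyperplane classes, the number of solutions is
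$$\prod_{i=1}^4\ \sum_{j\ne i}h_j .$$
As $h_j^2=0$, this counts the permutations of four letters without fixed point.
There are six 4-cycles and three double transpositions. \qed

\medskip
Put $V_{10}=V_9\oplus\CC v_0$. We extend forms on $V_9$ by letting $v_0$ be in
their kernel, and we let $x_0$ be the equation of $V_9$ with $x_0(v_0)=1$. Then
$$\sigma=\Omega+\omega\wedge x_0$$
is a general 3-form on $V_{10}$. Let $Y\subset G(6,V_{10})$ be the hyperk\"ahler
fourfold it defines by Proposition \ref{DV}. The following statement contains
Theorem 2 of \cite{im}, together with Propositions 4, 5 and 6 there.

\begin{theo}
The scheme $P_H$ is isomorphic to the blow-up of $Y$ at the nine points
$R_i\oplus\CC v_0$, and $P_H\cap E$ is the exceptional divisor.

In particular $P_H$ is a smooth irreducible fourfold with canonical divisor
$3(P_H\cap E)$, and $P_H\cap E$ is a disjoint union of nine copies of $\PP^3$.
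Contracting them to points yields a smooth hyperk\"ahler fourfold, namely $Y$.
\end{theo}

\proof We show that $P_H$ and the blow-up both embed in $G=G(6,V_9)$, with the
same image.

\medskip\noindent {\bf First step}. \emph{The blow-up.}
The vector $v_0$ defines a section of the rank four bundle on $Y$ with fiber
$V_{10}/W$ at $W$. Its zero scheme parametrizes the spaces $W=R\oplus\CC v_0$ on
which $\sigma$ vanishes, so it is the scheme of Lemma \ref{nine}. The section
therefore vanishes transversally, and the blow-up $\widetilde Y$ of the nine
points parametrizes the pairs $W\subset\widehat T$, where $W\in Y$ and
$\widehat T$ is a 7-space containing $v_0$.

Write $\widehat T=T\oplus\CC v_0$ with $T\in G$, and $W=\ker\ell$ with
$\ell\in\widehat T^*$. A form vanishes on $\ker\ell$ if and only if its wedge
product with $\ell$ is zero. So, as a subscheme of a projective bundle over $G$,
$$\widetilde Y=\{(T,[\ell])\in\PP(\widehat T^*) :
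\sigma|_{\widehat T}\wedge\ell=0\}.$$
Its exceptional divisor is defined by $\ell(v_0)=0$.

\medskip\noindent {\bf Second step}. \emph{The matrix.}
We work locally over $G$, with the notation of Section 4. Decompose
$$\Omega|_T=\omega_T\wedge u+\phi+\psi,\qquad u\in B,\quad
\phi\in A\otimes\wedge^2B,\quad \psi\in\wedge^3B,$$
according to \eqref{split}. Put $y=x_0+u$ and $\widehat A=A\oplus\CC y$, so that
$\widehat T^*=\widehat A\oplus B$. Our $3\times 6$ matrix is
$$M=y\otimes\mu+\phi\ \in\ \widehat A\otimes\wedge^2B.$$

Note that $M$ and $\psi$ have no common zero. Such a zero would be a point of $O$
where $\Omega|_T\in\omega_T\wedge T^*$. But $\wedge^3T^*/(\omega_T\wedge T^*)$ is
a bundle of rank $16$ on $O$, generated by $\wedge^3V_9^*$, and $\dim O=12$.

\medskip\noindent {\bf Third step}. \emph{The equations.}
In $\PP(\wedge^2B)$, the variety $P$ is defined by $\mu\in\CC\eta$. By \eqref{F},
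the further equations of $P_H$ are $\psi=0$ and $\phi\in A\otimes\eta$. Thus
\begin{equation}\label{rows}
P_H=\{(T,[\eta])\in\PP(\wedge^2B) : \psi=0,\ M\in\widehat A\otimes\eta\}.
\end{equation}
On the other hand
$$\sigma|_{\widehat T}=\omega_T\wedge y+\phi+\psi=\alpha\wedge y+M+\psi,$$
where the last three terms lie in $\wedge^3\widehat A$,
$\widehat A\otimes\wedge^2B$ and $\wedge^3B$ respectively. Write $\ell=a+b$ with
$a\in\widehat A$ and $b\in B$. The component of $\sigma|_{\widehat T}\wedge\ell$
in $\wedge^3\widehat A\otimes B$ is $\alpha\wedge y\wedge b$, and its vanishing
means $b=0$. Then $a$ is nowhere zero, and the remaining equations are
$\psi\wedge a=0$ and $M\wedge a=0$. Thus
\begin{equation}\label{columns}
\widetilde Y=\{(T,[a])\in\PP(\widehat A) : \psi=0,\ M\in a\otimes\wedge^2B\}.
\end{equation}
Both \eqref{rows} and \eqref{columns} are equalities of schemes.

\medskip\noindent {\bf Fourth step}. \emph{The isomorphism.}
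Let $D\subset G$ be defined by $\psi$ and the $2\times 2$ minors of
$M=(m_{ij})$. Near a point where $\psi=0$, some entry of $M$ is invertible by the
second step, say $m_{11}$. The equations $a_im_{kj}=a_km_{ij}$ of \eqref{columns}
force $a_1$ to be invertible and $a_i/a_1=m_{i1}/m_{11}$. After this substitution
they become the equations of $D$. So $\widetilde Y$ projects isomorphically onto
$D$. Transposing $M$, we see from \eqref{rows} that $P_H$ does too.

The maps $P_H\to G$ and $\widetilde Y\to G$ are globally defined, and being closed
embeddings with the same image is a local property on $G$. Hence
$P_H\simeq\widetilde Y$. Finally, on $D$ we can scale $a$ locally so that
$M=a\otimes\eta$. The coefficient of $y$ then gives $\mu=a(v_0)\,\eta$, with
$\eta$ nowhere zero. So the equations $\mu=0$ of $P_H\cap E$ and $a(v_0)=0$ of the
exceptional divisor of $\widetilde Y$ define the same subscheme. \qed

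\end{document}
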